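\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title[Noether's theorem for space curves]{Max Noether's theorem on special linear series for space curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C\subset\mathbb P^3$ be an integral complex curve of degree $d>s(s-1)$ which lies on no surface of degree less than $s$. We determine all the pairs $(h^0,h^1)$ that special line bundles on such curves can have. The answer contains both Max Noether's theorem on plane curves and Halphen's bound for the genus. It gives the exact maximal dimension of a linear series of any degree on the complete intersection space curves of any type. For semistable bundles on complete intersection curves of arbitrary codimension, we prove a bound which is sharp up to an explicit error term.
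\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a complex projective curve and $L$ a special line bundle on $C$, by which we mean that $h^0(L)$ and $h^1(L)$ are both positive. Clifford's theorem bounds $h^0(L)$ in terms of the degree of $L$. For a curve embedded in projective space one expects a much better bound, in terms of the invariants of the embedding.

Two answers go back to 1882. For a plane curve of degree $d$, M.~Noether \cite{Noether} stated the largest dimension of a linear series of each degree; complete proofs are due to Ciliberto \cite{Ciliberto} and Hartshorne \cite{Hartshorne}. His theorem amounts to saying that for every special $L$ there is an integer $m$ with
$$
h^0(L)\le\binom{m+2}{2},\qquad h^1(L)\le\binom{d-1-m}{2}.
$$
For a space curve of degree $d>s(s-1)$ lying on no surface of degree less than $s$, Halphen \cite{Halphen} found the largest possible genus. This is the case $L=\mathcal O_C$ of the question, and it was established rigorously by Gruson and Peskine \cite{GP} (see also \cite{Harris}).

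For other line bundles on space curves, the work has centred on complete intersections. Ciliberto and Lazarsfeld \cite{CL} proved uniqueness theorems for the series cut out by surfaces of low degree. Lazarsfeld \cite{Lazarsfeld} showed that a smooth complete intersection of type $(a,b)$, $a\le b$, has gonality at least $(a-1)b$, and Basili \cite{Basili} computed its gonality and its Clifford index; see \cite{HS,HLU} for the gonality of other curves. Wall-crossing has produced Clifford-type inequalities for bundles on plane curves and on curves in K3 surfaces \cite{FL}, and on curves of type $(2,2,5)$ \cite{Li}. To our knowledge, the full analogue of Noether's theorem, covering series of every degree, has remained open even for complete intersections in $\mathbb P^3$.

We solve this problem for all the curves in Halphen's range. We set $\binom nr=0$ for $n<r$. Fix $s\ge1$ and $d>s(s-1)$. Write an integer $m$ as $m=ks-i$ with $0\le i<s$, and put
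\begin{gather*}
P(m)=\binom{k+2}{3}-\binom{k+3-s}{3}+\binom{k+2-i}{2},\\
N(m)=P(m)-P(m-d),\qquad \kappa=d+s(s-4).
\end{gather*}
We shall see that $N$ is nondecreasing and vanishes for $m<0$.

\begin{theorem}\label{main}
Let $C\subset\mathbb P^3$ be an integral curve of degree $d>s(s-1)$ which lies on no surface of degree less than $s$. Let $L$ be a torsion-free sheaf of rank one on $C$ with $h^0(L)>0$ and $h^1(L)>0$. Then
\begin{equation}\label{bound}
h^0(L)\le N(m),\qquad h^1(L)\le N(\kappa-m)
\end{equation}
for some integer $m$ with $0\le m\le\kappa$.

Conversely, there is a smooth curve satisfying the hypotheses on which every pair of positive integers allowed by \eqref{bound} is $(h^0(L),h^1(L))$ for some line bundle $L$.
\end{theorem}

For $s=1$ this is Noether's theorem. For $L=\mathcal O_C$ it gives $p_a(C)\le N(\kappa)$, which is Halphen's bound. On a complete intersection the genus is known, and the result takes the following form.

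\begin{theorem}\label{ci}
Let $C\subset\mathbb P^3$ be an integral complete intersection of type $(a,b)$, $a\le b$, and define $N$ using $s=a$ and $d=ab$. Let $L$ be a torsion-free sheaf of rank one and of degree $mb-e$, where $0\le e<b$. Then
$$
h^0(L)\le\max\{N(m)-e,\ N(m-1)\}.
$$
For each type, there is a smooth curve on which this bound is attained in every degree.

In particular, $h^0(L)\le h^0(\mathcal O_C(k))$ if $\deg L=kab$. For $0\le k\le a+b-4$, equality holds only if $L\simeq\mathcal O_C(k)$.
\end{theorem}

Some of the resulting values are listed in Table \ref{values}. Its first column is Lazarsfeld's bound.

\begin{table}[ht]
\caption{Least degree of a linear series of dimension $r$ among all smooth complete intersections of type $(a,b)$.}\label{values}
\centering
\begin{tabular}{*{10}{c}}
\hline
 & \multicolumn{9}{c}{$r$}\\ \cline{2-10}
$(a,b)$ & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9\\ \hline
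$(3,5)$ & 10 & 14 & 15 & 20 & 24 & 25 & 28 & 29 & 30\\
$(4,4)$ & 12 & 15 & 16 & 24 & 27 & 28 & 30 & 31 & 32\\
$(4,6)$ & 18 & 23 & 24 & 36 & 41 & 42 & 46 & 47 & 48\\
$(5,5)$ & 20 & 24 & 25 & 40 & 44 & 45 & 48 & 49 & 50\\ \hline
\end{tabular}
\end{table}

A second argument applies in any codimension and any rank. We write $t_+=\max\{t,0\}$.

\begin{theorem}\label{higher}
Let $C\subset\mathbb P^n$, $n\ge2$, be a smooth complete intersection curve of type $a_1\le\dots\le a_{n-1}$ and degree $d$. Let $E$ be a semistable bundle on $C$ of rank $r$ and slope $\mu$. Then
$$
\frac{h^0(E)}{r}\le\int_0^{a_1}\!\!\cdots\int_0^{a_{n-1}}\Bigl(\frac\mu d+\frac{n+1}{2}-u_1-\dots-u_{n-1}\Bigr)_+du_{n-1}\cdots du_1.
$$
In particular, if $k$ is an integer and $\mu\le kd$, then
$$
\frac{h^0(E)}{r}\le h^0(\mathcal O_C(k))+\frac{n+2}{24}\,a_1\cdots a_{n-2}.
$$
\end{theorem}

When $k$ and all the $a_i$ are of the order of $a$, the main term is of order $a^n$ and the error is of order $a^{n-2}$. Theorem \ref{ci} removes the error for line bundles on space curves. We do not know whether it can be removed in general.

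The proof of Theorem \ref{main} rests on an isoperimetric inequality for the subspaces of a finite field extension with two generators (Proposition \ref{iso}), in the spirit of the linear Kneser theorem of Hou, Leung and Xiang \cite{HLX}. It does for an arbitrary sheaf what the connectedness of the numerical character \cite{GP} does for $\mathcal O_C$. No surface containing $C$ enters the argument, so the singularities of such surfaces play no role.

\section{Notation and background}

Varieties are defined over $\mathbb C$ unless otherwise stated. The degree of a torsion-free sheaf $L$ of rank one on an integral curve $C$ is $\chi(L)-\chi(\mathcal O_C)$. A nonzero map between two such sheaves is injective, so it is an isomorphism if their degrees agree.

\subsection{Projection to a line}\label{projection}

Let $C\subset\mathbb P^n$ be an integral curve of degree $d$, and let $t_0,t_1$ be linear forms with no common zero on $C$. They define a finite map $\pi\colon C\to\mathbb P^1$ of degree $d$. If $E$ is torsion-free of rank $r$, then $\pi_*E=\bigoplus_{i=1}^{rd}\mathcal O(e_i)$. Put
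$$
w_j=\#\{i\mid e_i+j\ge0\}=h^0(E(j))-h^0(E(j-1)).
$$
This sequence is nondecreasing, so $j\mapsto h^0(E(j))$ is convex. Moreover
\begin{equation}\label{sums}
h^0(E(l))=\sum_{j\le l}w_j,\qquad h^1(E(l))=\sum_{j>l}(rd-w_j).
\end{equation}
Let $K=\mathbb C(t)$, where $t=t_1/t_0$, and trivialize $\mathcal O_C(1)$ at the generic point by $t_0$. Let $W_j$ be the $K$-span of $H^0(E(j))$ in the generic stalk of $E$. The splitting of $\pi_*E$ shows that $\dim_KW_j=w_j$.

\subsection{Plane sections}

The hypothesis of Theorem \ref{main} is used through Laudal's generalized trisecant lemma.

\begin{theorem}[\cite{Laudal}, see also \cite{GP2}]\label{laudal}
Let $C\subset\mathbb P^3$ be an integral curve of degree $d>\sigma(\sigma+1)$. If the general plane section of $C$ lies on a curve of degree $\sigma$, then $C$ lies on a surface of degree $\sigma$.
\end{theorem}

\subsection{Slopes and Frobenius pull-backs}

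Let $V$ be a bundle of rank $r$ on a smooth projective curve of genus $g$ over an algebraically closed field. Denote by $\mu_{\max}(V)$ and $\mu_{\min}(V)$ its extreme Harder--Narasimhan slopes. Twisting down by points until $\mu_{\max}$ becomes negative gives
\begin{equation}\label{easy}
h^0(V)\le r\,(\mu_{\max}(V)+1)_+.
\end{equation}
Suppose that the characteristic is $p>0$, let $\Fr$ be the absolute Frobenius, and put $c=(r-1)(2g-2)_+$.

\begin{theorem}[\cite{SB,Sun}]
If $V$ is semistable, then
$$
\mu_{\max}(\Fr^*V)-\mu_{\min}(\Fr^*V)\le c.
$$
\end{theorem}

Applying this to the Harder--Narasimhan quotients of an arbitrary $V$, we get $\mu_{\max}(\Fr^*V)\le p\,\mu_{\max}(V)+c$. By iteration,
\begin{equation}\label{frob}
\mu_{\max}\bigl((\Fr^e)^*V\bigr)\le p^e\Bigl(\mu_{\max}(V)+\frac{c}{p-1}\Bigr).
\end{equation}

\section{Proof of Theorem \ref{main}}

By \eqref{sums}, the numbers $h^0(L)$ and $h^1(L)$ can both be large only if the sequence $(w_j)$ climbs slowly from $0$ to $d$. We first bound each of its steps from below. We then compare it with the slowest sequences allowed, and finally realize these by line bundles.

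\subsection{An isoperimetric inequality}

Let $K$ be an infinite field, $R=K[x,y]$, and $\mathfrak p\subset R$ a maximal ideal. Let $F=R/\mathfrak p$, and let $\bar x,\bar y\in F$ be the classes of $x,y$.

\begin{definition}
A \emph{cut} is a pair of $K$-subspaces $W\subset W'$ of $F$ such that $\bar xW+\bar yW\subset W'$. Its \emph{width} is $\dim_KW'/W$.
\end{definition}

\begin{proposition}\label{iso}
Suppose that $\mathfrak p$ contains no nonzero polynomial of degree less than $s$. If $(W,W')$ is a cut of width $\varepsilon<s$, then
$$
\dim W\le\binom\varepsilon2\qquad\text{or}\qquad\dim F/W'\le\binom\varepsilon2.
$$
\end{proposition}

To prove it, we attach a module to each cut. Let $W[x,y]\subset F[x,y]$ be the $R$-module of polynomials with coefficients in $W$. Put $\xi=x-\bar x$, $\eta=y-\bar y$ and
$$
Q(W,W')=\frac{W'[x,y]}{\xi\,W[x,y]+\eta\,W[x,y]}.
$$
Evaluation at $(\bar x,\bar y)$ induces an $R$-linear map $\ev\colon Q(W,W')\to F$, which restricts to the inclusion on $W'$. The three lemmas below describe the effect of the torsion of this module. The first one is a linear form of the classical isoperimetric inequality in $\mathbb N^2$.

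\begin{lemma}\label{free}
Let $(W,W')$ be a cut of width $\varepsilon$. If $\ev$ vanishes on the torsion submodule $T$ of $Q=Q(W,W')$, then $\dim W\le\binom\varepsilon2$.
\end{lemma}

\begin{proof}
Since $\ev$ factors through $Q/T$, the space $W'$ injects into $Q/T$, and this module embeds in some $R^n$. In $Q$ we have $xw=\bar xw$ and $yw=\bar yw$ for $w\in W$. So we may regard $W\subset W'$ as subspaces of $R^n$ with $xW+yW\subset W'$.

Let $G_k$ be the space of homogeneous parts of degree $k$ of those elements of $W$ which have degree at most $k$. Define $G'_k$ in the same way for $W'$, and let $g_k\le g'_k$ be the dimensions of these spaces. Then
$$
\sum_kg_k=\dim W,\qquad\sum_k(g'_k-g_k)=\varepsilon,\qquad xG_k+yG_k\subset G'_{k+1}.
$$
If $G_k\ne0$, then $xG_k\ne yG_k$, because $y/x$ is transcendental over $K$. Hence $g'_{k+1}\ge g_k+1$ whenever $g_k>0$. It follows that, for every $k$,
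$$
\varepsilon\ge\sum_{l\ge k}(g'_{l+1}-g_{l+1})\ge g_k+\#\{l\ge k\mid g_l>0\}.
$$
Thus the nonzero $g_k$, listed by decreasing $k$, are at most $\varepsilon-1,\varepsilon-2,\dots$, and their sum is at most $\binom\varepsilon2$.
\end{proof}

\begin{lemma}\label{curve}
Let $(W,W')$ be a cut of width $\varepsilon$ and $f\in R$ an irreducible polynomial. If $R/(f)$ embeds in $Q=Q(W,W')$, then $\deg f\le\varepsilon$.
\end{lemma}

\begin{proof}
A $K$-linear change of the variables does not alter $Q$, so we may assume that $\deg_yf=\deg f$. Multiplication by $\xi$ is injective, and therefore
$$
V=\bigl(W'\otimes_KK(x)\bigr)\big/\xi\bigl(W\otimes_KK(x)\bigr)
$$
has dimension $\varepsilon$ over $K(x)$. The $K(x)[y]$-module $Q\otimes_{K[x]}K(x)$ is the cokernel of
$$
\eta\colon W\otimes_KK(x)[y]\longrightarrow V[y].
$$
This map is given by a matrix of some rank $\rho\le\varepsilon$ whose entries have degree at most one in $y$. By the Smith normal form, the dimension over $K(x)$ of the torsion of its cokernel is the degree of the greatest common divisor of its $\rho\times\rho$ minors. It is thus at most $\rho$. This torsion contains $K(x)[y]/(f)$, which has dimension $\deg f$.
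\end{proof}

Fix a nonzero $K$-linear form $\lambda\colon F\to K$. As $F$ is a field, the pairing $(u,w)\mapsto\lambda(uw)$ is nondegenerate. If $(W,W')$ is a cut, then
$$
U=(W')^\perp,\qquad U'=W^\perp
$$
form a cut of the same width, and $\dim U=\dim F/W'$. We call it the \emph{dual cut}. The next lemma is the main point; its proof is an explicit residue computation.

\begin{lemma}\label{dual}
If $\ev$ is nonzero on some submodule of finite length of $Q(W,W')$, then $\ev$ vanishes on the whole torsion submodule of $Q(U,U')$.
\end{lemma}

\begin{proof}
Let $z\in W'[x,y]$ represent an element of that submodule with $\ev(z)\ne0$. Its class is killed by monic polynomials $\varphi\in K[x]$ and $\psi\in K[y]$, so that
$$
\varphi z=\xi a_1+\eta a_2,\qquad\psi z=\xi b_1+\eta b_2,\qquad a_i,b_i\in W[x,y].
$$
Evaluating, we find $\varphi(\bar x)=\psi(\bar y)=0$. Thus $\varphi=\xi\varphi_1$ and $\psi=\eta\psi_1$, with $\varphi_1\in F[x]$ and $\psi_1\in F[y]$ monic. Since $\xi$ and $\eta$ are coprime, there are $\alpha,\beta\in F[x,y]$ such that
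$$
a_1=\varphi_1z+\eta\alpha,\quad a_2=-\xi\alpha,\quad b_1=-\eta\beta,\quad b_2=\psi_1z+\xi\beta.
$$
Put $\theta=\varphi_1\psi_1z+\psi\alpha+\varphi\beta$. Then
$$
\xi\theta=\varphi b_2-\psi a_2,\qquad\eta\theta=\psi a_1-\varphi b_1,
$$
and both lie in $W[x,y]$.

Extend $\lambda$ coefficientwise to an $R$-linear map $F[x,y]\to R$. Since $U$ is orthogonal to $W$, the map $z'\mapsto\lambda(\theta z')$ kills $\xi\,U[x,y]$ and $\eta\,U[x,y]$. It therefore induces a homomorphism $Q(U,U')\to R$, which must vanish on torsion.

Let $z'\in U'[x,y]$ represent a torsion element, so that $\lambda(\theta z')=0$, and put $\zeta=\ev(z)\ev(z')\in F$. As $zz'-\zeta$ lies in the ideal $(\xi,\eta)$, we have
$$
\theta z'\equiv\varphi_1\psi_1zz'\equiv\varphi_1\psi_1\zeta\pmod{(\varphi,\psi)F[x,y]}.
$$
Hence $\lambda(\varphi_1\psi_1\zeta)\in(\varphi,\psi)R$. This polynomial has degree less than $\deg\varphi$ in $x$ and less than $\deg\psi$ in $y$, so it is zero. Its coefficient of $x^{\deg\varphi-1}y^{\deg\psi-1}$ is $\lambda(\zeta)$, whence $\lambda(\zeta)=0$. The same holds for all $R$-multiples of $z'$, so $\lambda(F\zeta)=0$. We conclude that $\zeta=0$, that is, $\ev(z')=0$.
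\end{proof}

\begin{proof}[Proof of Proposition \ref{iso}]
Let $T$ be the torsion submodule of $Q(W,W')$. If $\ev(T)=0$, Lemma \ref{free} gives the first alternative.

Otherwise $\mathfrak p$ belongs to the support of $T$. Suppose that this support contains an irreducible curve $\{f=0\}$ through $\mathfrak p$. Then $(f)$ is an associated prime of $T$, and Lemma \ref{curve} gives $s\le\deg f\le\varepsilon$, a contradiction. So $\mathfrak p$ is an isolated point of the support, and $T=T_1\oplus T_2$ with $T_1$ of finite length and $(T_2)_{\mathfrak p}=0$. Then $\ev(T_2)=0$, so $\ev(T_1)\ne0$. By Lemma \ref{dual} we may apply Lemma \ref{free} to the dual cut, and this gives the second alternative.
\end{proof}

We return to curves. Call a nondecreasing sequence of integers $(w_j)_{j\in\mathbb Z}$ in $[0,d]$ \emph{admissible} if, whenever $\varepsilon=w_{j+1}-w_j$ is less than $s$, we have
$$
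w_j\le\binom\varepsilon2\qquad\text{or}\qquad d-w_{j+1}\le\binom\varepsilon2.
$$

\begin{corollary}\label{admissible}
For $C$ and $L$ as in Theorem \ref{main}, the projection of Subsection \ref{projection} can be chosen so that the sequence $(w_j)$ of $L$ is admissible.
\end{corollary}

\begin{proof}
By Theorem \ref{laudal} there is a plane $\Pi$, not containing $C$, such that $C\cap\Pi$ lies on no curve of degree less than $s$ in $\Pi$. Choose coordinates $t_0,\dots,t_3$ so that $\Pi=\{t_1=0\}$ and the line $\{t_0=t_1=0\}$ misses $C$. With $x=t_2/t_0$ and $y=t_3/t_0$, the function field of $C$ is $F=K[x,y]/\mathfrak p$ for a maximal ideal $\mathfrak p$, and $[F:K]=d$.

Suppose that $\mathfrak p$ contains a nonzero $f$ of degree less than $s$. After multiplying by an element of $K^*$, we may assume that $f\in\mathbb C[t][x,y]$ and that $t$ does not divide $f$. Then $f|_{t=0}$ is a nonzero polynomial of degree less than $s$ which vanishes on $C\cap\Pi$. This is impossible.

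Identify the generic stalk of $L$ with $F$. Multiplication of sections by $t_0$, $t_2$ and $t_3$ shows that each $(W_j,W_{j+1})$ is a cut, and Proposition \ref{iso} applies.
\end{proof}

\subsection{The extremal sequences}

Let
$$
\Sigma=\{ks-i\mid0\le i<s,\ k\ge i\}
$$
be the semigroup generated by $s-1$ and $s$, and put $\gamma=s^2-3s+1$. The identity $\gamma-(ks-i)=(s-2-k)s-(s-1-i)$ shows that
$$
z\in\Sigma\iff\gamma-z\notin\Sigma.
$$
In particular $\Sigma$ contains every integer greater than $\gamma$. Note that $d-1\ge s(s-1)>\gamma$. Consider the Ap\'ery set
$$
A=\Sigma\setminus(d+\Sigma)=\{z\in\Sigma\mid\gamma+d-z\in\Sigma\},
$$
and put $v(m)=\#\{z\in A\mid z\le m\}$. The set $A$ has one element in each class modulo $d$, and it is invariant under $z\mapsto\gamma+d-z$. Since $\gamma+d=\kappa+s+1$, we obtain
\begin{equation}\label{symmetry}
d-v(m)=v(\kappa+s-m).
\end{equation}

\begin{lemma}\label{formula}
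We have $N(m)=\sum_{l\ge0}v(m-ls)$. In particular $N$ is nondecreasing and vanishes for $m<0$.
\end{lemma}

\begin{proof}
Let $\nu(m)=\#\{z\in\Sigma\mid z\le m\}$, so that $v(m)=\nu(m)-\nu(m-d)$. It is enough to show that $\sum_{l\ge0}\nu(m-ls)=P(m)$. Each element of $\Sigma$ is uniquely of the form $(j+l')s-j$ with $0\le j<s$ and $l'\ge0$. For $m=ks-i$, the sum therefore counts the triples $(j,l,l')$ with $(j+l+l')s-j\le ks-i$. This inequality means $j+l+l'\le k-1$ if $j<i$, and $j+l+l'\le k$ if $j\ge i$. The number of triples is
$$
\sum_{j=0}^{i-1}\binom{k+1-j}{2}+\sum_{j=i}^{s-1}\binom{k+2-j}{2},
$$
which telescopes to $P(m)$.
\end{proof}

\begin{lemma}\label{steps}
Suppose that $\delta=v(m+s)-v(m)$ is positive. Then
$$
v(m)\ge\binom{\delta-1}{2},\qquad d-v(m+s)\ge\binom{\delta-1}{2},
$$
and the first inequality is strict if $m\in\Sigma$.
\end{lemma}

\begin{proof}
For $z=ks-i\in A$ with $0\le i<s$, put $l(z)=k-i\ge0$. The integers $z-s,\dots,z-l(z)s$ lie in $\Sigma$, and hence in $A$. Consequently $v(m)\ge\sum l(z)$, the sum being taken over the $\delta$ elements of $A$ in $(m,m+s]$.

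Write $m=k_0s-i_0$ with $0\le i_0<s$. On this interval we have $l(z)=k_0-i$ for $i<i_0$ and $l(z)=k_0+1-i$ for $i\ge i_0$. So the $\delta$ numbers $l(z)$ are distinct, except that $k_0+1-i_0$ may occur twice. If it does, their sum is at least $\binom{\delta-1}2+(k_0+1-i_0)$, where the last term is nonnegative, and positive when $m\in\Sigma$. If it does not, their sum is at least $\binom\delta2$, which exceeds $\binom{\delta-1}2$ unless $\delta=1$. Finally, if $\delta=1$ and $m\in\Sigma$, then $v(m)\ge v(0)=1$.

This proves the assertions about $v(m)$. The other inequality follows by applying them to $\kappa-m$ and using \eqref{symmetry}.
\end{proof}

\begin{lemma}\label{compare}
Let $(w_j)$ be an admissible sequence.
\begin{itemize}
\item[(i)] If $m\in\Sigma$ and $w_0\ge v(m)$, then $w_l\ge v(m+ls)$ for all $l\ge0$.
\item[(ii)] If $\kappa+s-m\in\Sigma$ and $w_0\le v(m)$, then $w_{-l}\le v(m-ls)$ for all $l\ge0$.
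\end{itemize}
\end{lemma}

\begin{proof}
Since $\Sigma+s\subset\Sigma$, it suffices to prove (i) for $l=1$. Suppose that $w_1<v(m+s)$. Put $\varepsilon=w_1-w_0$ and $\delta=v(m+s)-v(m)$, so that $0\le\varepsilon<\delta\le s$. Lemma \ref{steps} gives
$$
w_0\ge v(m)>\binom\varepsilon2,\qquad d-w_1>d-v(m+s)\ge\binom\varepsilon2,
$$
contrary to admissibility. By \eqref{symmetry}, statement (ii) is statement (i) for the admissible sequence $(d-w_{-j})$ and the integer $\kappa+s-m$.
\end{proof}

\subsection{The upper bound}

Let $C$ and $L$ be as in Theorem \ref{main}, and let $(w_j)$ be the admissible sequence given by Corollary \ref{admissible}. Since $h^0(L)$ and $h^1(L)$ are positive, \eqref{sums} shows that $0<w_0<d$. We claim that there is an integer $m$ with
$$
v(m)=w_0,\qquad m\in\Sigma,\qquad\kappa+s-m\in\Sigma.
$$
Let $z<z'$ be the elements of $A$ in positions $w_0$ and $w_0+1$, so that $v(m)=w_0$ for $z\le m<z'$. If $z<d-1$, take $m=z$. Then $m\in\Sigma$, and $\kappa+s-m=\gamma+d-1-z>\gamma$. If $z\ge d-1$, take $m=z'-1$. Then $m\ge d-1>\gamma$, and $\kappa+s-m=\gamma+d-z'\in\Sigma$. This proves the claim.

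Both parts of Lemma \ref{compare} now apply. Together with \eqref{sums}, \eqref{symmetry} and Lemma \ref{formula}, they give
\begin{align*}
h^0(L)&=\sum_{l\ge0}w_{-l}\le\sum_{l\ge0}v(m-ls)=N(m),\\
h^1(L)&=\sum_{l\ge1}(d-w_l)\le\sum_{l\ge1}v(\kappa+s-m-ls)=N(\kappa-m).
\end{align*}
The left-hand sides are positive, so $0\le m\le\kappa$.

\subsection{Sharpness}\label{sharp}

We use curves of the kind which attain Halphen's bound. Let $S\subset\mathbb P^3$ be a smooth surface of degree $s$ with a plane section $H=\ell_1+\dots+\ell_s$ made of distinct lines, for instance the Fermat surface. Call a divisor class on $S$ \emph{planar} if it has the form $kH-Y$, where $Y$ is a sum of $i$ distinct lines among the $\ell_j$ and $0\le i<s$. The classes $kH+Y$ are planar too, because $H-Y$ is the sum of the remaining lines.

If $i>0$, then $Y$ is a complete intersection of type $(1,i)$. So in all cases $H^1(\mathcal I_Y(k))=0$ and $h^0(\mathcal I_Y(k))=\binom{k+2}3+\binom{k+2-i}2$. The exact sequence
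$$
0\to\mathcal O_{\mathbb P^3}(k-s)\to\mathcal I_Y(k)\to\mathcal O_S(kH-Y)\to0
$$
then shows that every planar class $D$ satisfies
\begin{equation}\label{planar}
h^0(S,D)=P(D\cdot H),\qquad h^1(S,D)=0.
\end{equation}

For $m=ks-i$ with $0\le i<s$, put $D_m=kH-(\ell_1+\dots+\ell_i)$, so that $D_m\cdot H=m$. When $m=d$ we have $k\ge s>i$, so $D_d-H$ is globally generated and $D_d$ is very ample. Let $C\in|D_d|$ be smooth and connected. It has degree $d>s(s-1)$, so by B\'ezout's theorem it lies on no surface of degree less than $s$.

Let $L_m=\mathcal O_C(D_m)$. As $K_S=(s-4)H$, the four classes
$$
D_m,\qquad D_m-C,\qquad K_S+C-D_m,\qquad K_S-D_m
$$
are planar, of degrees $m$, $m-d$, $\kappa-m$ and $\kappa-m-d$. By \eqref{planar}, adjunction and Serre duality, we get
\begin{equation}\label{models}
h^0(L_m)=N(m),\qquad h^1(L_m)=N(\kappa-m)\qquad\text{for all }m\in\mathbb Z.
\end{equation}
Subtracting a general point lowers a positive $h^0$ by one and leaves $h^1$ unchanged. Adding a general point lowers a positive $h^1$ by one and leaves $h^0$ unchanged. Hence all the pairs allowed by \eqref{bound} occur on $C$, which completes the proof of Theorem \ref{main}.

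\section{Complete intersections and proofs of Theorems \ref{ci} and \ref{higher}}

\subsection{Space curves}

Take $s=a$ and $d=ab$, so that $\kappa=a(a+b-4)$. The curve of Subsection \ref{sharp} is now a complete intersection of type $(a,b)$, and $\deg L_m=mb$. All curves of this type have the same arithmetic genus $g$ and the same values of $h^0(\mathcal O_C(k))$. So \eqref{models} gives
\begin{equation}\label{RR}
N(m)-N(\kappa-m)=mb+1-g,\qquad N(ka)=h^0(\mathcal O_C(k)).
\end{equation}

Let $C$ and $L$ be as in Theorem \ref{ci}. We claim that
$$
h^0(L)\le N(m-1)\qquad\text{or}\qquad h^1(L)\le N(\kappa-m).
$$
This is clear if $h^0(L)$ or $h^1(L)$ vanishes. Otherwise let $m'$ be the integer given by Theorem \ref{main}. The first inequality holds if $m'<m$, and the second if $m'\ge m$. By \eqref{RR}, the second is equivalent to $h^0(L)\le N(m)-e$, and the bound follows. On the curve of Subsection \ref{sharp}, it is attained either by $L_m$ minus $e$ points or by $L_{m-1}$ plus $b-e$ points.

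Suppose now that $\deg L=kab$ and $h^0(L)=h^0(\mathcal O_C(k))$, where $0\le k\le a+b-4$. Put $m=ka$. Then $h^0(L)=N(m)>0$ and $h^1(L)=N(\kappa-m)>0$. Both $m$ and $\kappa+a-m$ are nonnegative multiples of $a$, so they lie in $\Sigma$.

If $w_0\le v(m)$, Lemma \ref{compare} gives $w_{-l}\le v(m-la)$ for $l\ge0$. The sums of the two sides agree, so equality holds for each $l$. In particular $w_{-k}=v(0)=1$, and there is a nonzero map $\mathcal O_C(k)\to L$.

If $w_0\ge v(m)$, the same argument with $h^1$ gives $d-w_l=v(\kappa+a-m-la)$ for all $l\ge1$. Taking $l=a+b-3-k$, we see from \eqref{sums} that $h^1(L(a+b-4-k))>0$. Since $\omega_C=\mathcal O_C(a+b-4)$, duality yields a nonzero map $L\to\mathcal O_C(k)$.

In both cases the degrees agree, so the map is an isomorphism. This proves Theorem \ref{ci}.

\begin{remark}
In the upper bounds, characteristic zero was needed only for Theorem \ref{laudal}. A plane section of a complete intersection of type $(a,b)$ never lies on a curve of degree less than $a$. So the inequality and the uniqueness statement of Theorem \ref{ci} hold over any algebraically closed field.
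\end{remark}

\subsection{Arbitrary codimension and rank}

We count sections on the Frobenius thickenings of $C$ and keep the leading term, a device familiar from Hilbert--Kunz theory (compare \cite{Trivedi}).

Spread $C$ and $E$ out over a finitely generated subring of $\mathbb C$. Smoothness and semistability are open conditions, and $h^0$ is upper semicontinuous. So for every large prime $p$ there is a specialization over $\overline{\mathbb F}_p$ which satisfies the hypotheses of Theorem \ref{higher} and has at least as many sections. We keep the same notation for it.

Let $q=p^e$, let $\Phi=\Fr^e$ be the iterated Frobenius of $\mathbb P^n$, and put $u=(n+1)(q-1)/2$. Sorting monomials by their exponents modulo $q$ gives
$$
\Phi_*\mathcal O(u)=\bigoplus_\beta\mathcal O\Bigl(\frac{u-|\beta|}{q}\Bigr),
$$
where $\beta$ runs over the $q^n$ elements of $\{0,\dots,q-1\}^{n+1}$ with $|\beta|\equiv u\pmod q$. The involution $\beta_i\mapsto q-1-\beta_i$ changes the sign of each twist. Regard $E$ as a sheaf on $\mathbb P^n$. The convexity of $j\mapsto h^0(E(j))$ and the projection formula give
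$$
q^n\,h^0(E)\le h^0\bigl(E\otimes\Phi_*\mathcal O(u)\bigr)=h^0\bigl((\Phi^*E)(u)\bigr).
$$

Let $f_1,\dots,f_{n-1}$ be the equations of $C$. The sheaf $\Phi^*E$ is a vector bundle on the scheme defined by $f_1^q,\dots,f_{n-1}^q$. Its restriction to $C$ is the pull-back $E_q$ of $E$ under the $e$-th Frobenius of $C$. As the $f_i$ form a regular sequence, the monomials $f^\alpha$ with $\alpha\in\{0,\dots,q-1\}^{n-1}$ define a filtration of $\Phi^*E$ with quotients $E_q(-\sum_i\alpha_ia_i)$. By \eqref{easy} and \eqref{frob},
$$
q^n\,h^0(E)\le r\sum_\alpha\Bigl(q\mu+\frac{qc}{p-1}+d\Bigl(u-\sum_i\alpha_ia_i\Bigr)+1\Bigr)_+,
$$
where $c$ does not depend on $p$. Divide by $rq^n$ and let $e\to\infty$. The right-hand side tends to
$$
d\int_{[0,1]^{n-1}}\Bigl(\frac\mu d+\frac{c}{d(p-1)}+\frac{n+1}{2}-\sum_ia_i\tau_i\Bigr)_+d\tau.
$$
Letting $p\to\infty$ and substituting $u_i=a_i\tau_i$, we obtain the first inequality of Theorem \ref{higher}.

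\subsection{The error term}

The integral in Theorem \ref{higher} is nondecreasing in $\mu$, so it remains to estimate it for $\mu=kd$. Let $\alpha$ now run over the integer vectors with $0\le\alpha_i<a_i$. The Hilbert series of a complete intersection gives
$$
h^0(\mathcal O_C(k))=\sum_\alpha(k+1-|\alpha|)_+.
$$
Let $Z$ be a sum of $n-1$ independent random variables, each uniform on $[-\frac12,\frac12]$. Cutting the domain of integration into unit cubes, we see that the integral equals $\sum_\alpha\mathbb E\,(k+1-|\alpha|-Z)_+$. Since $Z$ is symmetric,
$$
\mathbb E\,(j-Z)_+-j_+=\mathbb E\,(Z-|j|)_+\qquad\text{for all }j\in\mathbb Z.
$$
If $z>0$ has fractional part $\vartheta$, then
$$
\sum_{j\in\mathbb Z}(z-|j|)_+=z^2+\vartheta(1-\vartheta)\le z^2+\frac14.
$$
At most $a_1\cdots a_{n-2}$ of the vectors $\alpha$ share a given value of $|\alpha|$. So the integral exceeds $h^0(\mathcal O_C(k))$ by at most
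$$
\frac12\Bigl(\mathbb E\,Z^2+\frac14\Bigr)a_1\cdots a_{n-2}=\frac{n+2}{24}\,a_1\cdots a_{n-2},
$$
because $\mathbb E\,Z^2=(n-1)/12$. This finishes the proof of Theorem \ref{higher}.

\end{document}
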